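\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}\newcommand{\Aone}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\Glog}{\mathbb G_{\log}}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}\newcommand{\cX}{\mathcal X}
\newcommand{\sM}{\mathscr M}\newcommand{\fM}{\mathfrak M}
\newcommand{\Mbar}{\overline M}
\newcommand{\gp}{\mathrm{gp}}\newcommand{\vir}{\mathrm{vir}}
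\DeclareMathOperator{\Mult}{Mult}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\aj}{aj}
\DeclareMathOperator{\st}{st}\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[Tropical corals in all genera]{Tropical Corals and Punctured Invariants\\ of Mumford Degenerations in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a correspondence between tropical corals and punctured log Gromov--Witten classes for Mumford degenerations of abelian varieties. It holds in every genus and dimension and for every constraint, and extends Arg\"uz's genus zero theorem for the Tate curve. For the Tate curve we deduce an explicit refined count in all genera. We show that the count does depend on the constraint within Arg\"uz's stable range, and we prove a wall-crossing formula.
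\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and context}
In the Gross--Siebert program, the mirror of a maximally degenerate family of Calabi--Yau varieties is built from punctured log Gromov--Witten invariants \cite{ACGS,GS1}. These count curves that may have negative contact order with the central fiber. The simplest such family is the Tate curve. Arg\"uz \cite[Theorems 1.3 and 1.4]{Ar} relates its genus zero punctured invariants to counts of \emph{tropical corals}, which are balanced trees in the cone over a circle. The constraints there are general and lie in a \emph{stable range}. An extension to higher dimensions is proposed in \cite[\S1.3]{Ar}.

We remove the restrictions on the genus and on the constraint, and we replace the Tate curve by an arbitrary Mumford degeneration. Three things have to be dealt with. A coral of positive genus can wind around the cone, so it need not lift to the toric cover. It can be superabundant, even for the Tate curve with general constraints. Finally, a vertex can disappear into the apex of the cone as the constraint moves.

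\subsection{Outline of the paper}

\subsubsection{Tropical corals and their multiplicities}
A Mumford degeneration $X$ tropicalizes to the cone $CB$ over a real torus (\S\ref{s:X}). In \S\ref{s:corals} we define corals of any genus in $CB$. Those of a given type $\tau$ solve a system of linear equations with an integer matrix $\Phi_\tau$, and we call them \emph{rigid} if $\Phi_\tau$ is injective.

In \S\ref{s:mult} we attach to a rigid coral $h$ a class $\Mult(h)$ on $\Mbar_{g,k}$. If $\Phi_\tau$ is invertible over $\QQ$, this class is $|\det\Phi_\tau|$ times the product of the higher double ramification cycles of the vertices. A finite combinatorial recursion reduces every other case to this one (Proposition~\ref{p:rules}).

\subsubsection{Tropical corals and punctured log maps}
Let $\sM$ be the moduli space of punctured maps to $X$ of given genus, contact orders and energy, matching an asymptotic constraint $\lambda$ and a log constraint $\rho$. The energy plays the role of the degree of the curve. The space and its virtual class are defined in \S\ref{s:punct}.

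\begin{theorem}[see Theorem~\ref{t:main} for details]\label{t:A}
For every Mumford degeneration, in every genus, and for all constraints $\lambda$ and $\rho$,
\[
\st_*[\sM]^\vir=\sum_{h\ \mathrm{rigid}}\frac{\theta(h)}{|\Aut h|}\,\Mult(h)\quad\text{in }\CH_*(\Mbar_{g,k}).
\]
In particular, this class is tautological and independent of $\rho$.
\end{theorem}

The explicit factor $\theta(h)\in(0,1]$ measures how close the punctures are to the apex. It replaces the stable range hypothesis, and it equals $1$ for large multiples of $\lambda$.

\subsubsection{The Tate curve in all genera}
For the Tate curve, constrain all ends but one and impose $r\ge0$ point conditions. Let $N_g$ be the integral of $c_{g-r}(\mathbb E^\vee)$ over $[\sM]^\vir$, where $\mathbb E$ is the Hodge bundle.

\begin{theorem}[see Theorem~\ref{t:tate} for details]\label{t:B}
For general $\lambda$,
\[
\sum_{g\ge r}N_g\,\hbar^{2g-2+k-r}=\frac1{\prod w_i}\sum_{h\ \mathrm{simple}}\theta(h)\prod_v\Mult(v).
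\]
Here the $w_i$ are the weights of the constrained ends, the corals have $r$ loops, and $\Mult(v)$ is an explicit product of factors $2\sin(\hbar|\det(u,u')|/2)$ in the slopes at $v$.
\end{theorem}

For $r=0$ and large $\lambda$, the leading coefficient is the correspondence of \cite{Ar}. For $r>0$, superabundant corals contribute logarithmic derivatives of the Jacobi theta function (Example~\ref{e:ring}).

\subsubsection{Dependence on the constraint}
It is asserted in \cite[Theorems 1.1 and 1.3]{Ar} that the genus zero count is constant on the stable range. This is not the case: Example~\ref{e:counter} gives two constraints in the stable range with counts $8$ and $3$. The comparison with plane tropical curves in \cite[\S4.5]{Ar} overlooks curves with a vertex outside the upper half-plane. Our proofs do not use the results of \cite{Ar}. The correct statement is the following.

\begin{theorem}[see Theorem~\ref{t:wall} for details]\label{t:C}
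Let $r=0$, and let $\mu_i$ be the moments of the positive ends. In every genus, the invariants for large multiples of $\lambda$ are constant on the chambers cut out by the hyperplanes $\sum_{i\in I}\mu_i=0$. The jump across a wall is a sum of products of three invariants, the middle one having two positive ends.
\end{theorem}

\subsection{Related work and future aspects}
The genus zero three-point invariants that give the mirror ring of a Mumford degeneration are understood through \cite{GHS,GS2}; see also \cite{Go}. For toric targets there are the correspondence theorems of Mikhalkin \cite{Mi}, Nishinou--Siebert \cite{NS}, Parker \cite{Pa1} and Cela--Koyama \cite{CK}. Theorem~\ref{t:B} is modelled on Bousseau's interpretation \cite{Bo} of the refined multiplicities of Block--G\"ottsche \cite{BG}. Blomme \cite{Bl} studies refined counts on tropical cylinders of a different kind. Ranganathan--Urundolil Kumaran \cite{RUK} express the log classes of toric pairs through double ramification cycles. Johnston \cite{Jo} extends this to punctured classes of split toric bundles, a class of targets that does not contain $X$.

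Several of our tools come from elsewhere. The sum over rays follows \cite{ACGSd}, and the comparison of subdivisions follows \cite{AW}. We use the logarithmic torus as in \cite{RUK}. The recursion for $\Mult$ is a form of the displacement rule of Fulton--Sturmfels \cite{FS}, which Parker \cite{Pa1} and Wu \cite{Wu} applied to gluing. The stacks $Y_\tau$ below are algebraic versions of Parker's tropical completions \cite{Pa2}. The puncturing ideal, which produces $\theta$, is also the source of the refined class of \cite{BNR}. The chambers in Theorem~\ref{t:C} are those of double Hurwitz numbers \cite{CJM}; for refined tropical counts and wall-crossing see \cite{FiS}.

We prove nothing here about symplectic cohomology, or about degenerations whose affine base has singularities. The wall-crossing formula is a sum over two-level curves, and it would be interesting to find it in Floer theory.

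\medskip\noindent\textbf{Conventions.}
We work over $\CC$ with rational Chow groups. Log structures are fine and saturated, except on punctured curves. We put
\[
L=\ZZ^n,\qquad N=L\oplus\ZZ,\qquad M=N^\vee,\qquad \TT=N\otimes\Gm .
\]
Points of $N_\RR$ are written $(x,y)$, and $y$ is the \emph{height}. The logarithmic torus is $\Glog(S)=\Gamma(S,\cM_S^\gp)$. A bar denotes the image in the ghost sheaf.

\section{The Mumford Degeneration $X$}\label{s:X}

Let $\Lambda\subset L$ be a sublattice of finite index, acting on $N$ by $\gamma(x,y)=(x+y\gamma,y)$. Put $B=L_\RR/\Lambda$ and $CB=\{y>0\}/\Lambda$. Choose a $\Lambda$-periodic rational polyhedral decomposition $\mathscr P$ of $L_\RR$ whose cells embed in $B$. The cones over the cells form a fan $\Sigma$ in $N_\RR$. Let $\widetilde X$ be its toric variety and $\varpi$ the monomial given by the height.

Fix a homomorphism $\kappa\colon\Lambda\to L\otimes\CC[[\varpi]]^\times$. An element $\gamma\in\Lambda$ acts on the completion of $\widetilde X$ along $\varpi=0$ by the toric automorphism $\gamma$, followed by translation by $\kappa(\gamma)$. The quotient $X$ is the \emph{Mumford degeneration} \cite{Mu}. Totally degenerate abelian varieties over $\CC(\!(\varpi)\!)$ have formal models of this kind. The Tate curve is the case $n=1$, $\Lambda=b\ZZ$, $\kappa=1$.

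We regard $X$ as log smooth of dimension $n+1$ over $\CC$. Its Artin fan $\cX$ has cone complex $\Sigma/\Lambda$. All our curves will map to thickenings of $\varpi=0$, so we need not distinguish $X$ from an algebraization.

\section{Tropical Corals on $CB$}\label{s:corals}

\subsection{Incidences for tropical corals}
\begin{definition}
A \emph{degree} $\Delta$ consists of vectors $u_0,\dots,u_{k-1}\in N$, with $k\ge3$, and surjections of lattices $\pi_i\colon N\to K_i$ with $\pi_i(u_i)=0$. Each index is of one of three kinds:
\begin{itemize}
\item \emph{positive}: $y(u_i)>0$;
\item \emph{negative}: $y(u_i)<0$ and $K_i=N/(N\cap\RR u_i)$;
\item a \emph{point}: $u_i=0$ and $K_i=N$.
\end{itemize}
At least one index is negative. Put $K=\bigoplus K_i$. An \emph{asymptotic constraint} is an element $\lambda\in K_\QQ$ with $\lambda_i=0$ for negative $i$ and $y(\lambda_i)>0$ for points.
\end{definition}

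\subsection{Tropical corals of a fixed type}
\begin{definition}
A \emph{type} $\tau$ is a stable graph of genus $g$ with $k$ legs, vertex set $V$, edge set $E$ and vertex genera $g_v$, together with:
\begin{itemize}
\item a slope $u_\eta\in N$ for each half-edge $\eta$, such that the slopes at each vertex sum to zero;
\item for each edge $e=(\eta,\eta')$, an element $\gamma_e\in\Lambda$ with $u_{\eta'}=-\gamma_eu_\eta$;
\item for the $i$-th leg $\eta$, an element $\gamma_i\in\Lambda$ with $\gamma_iu_\eta=u_i$.
\end{itemize}
We identify types that differ by a change of chart at the vertices, that is, by the evident action of $\Lambda^V$. Positive and negative legs are called \emph{ends}.
\end{definition}

Let $v,v'$ be the vertices of $\eta,\eta'$, and let $v_i$ carry the $i$-th leg. Define
\begin{gather*}
\Phi_\tau\colon A^0_\tau=N^V\oplus\ZZ^E\longrightarrow A^1_\tau=N^E\oplus K,\\
(h,\ell)\longmapsto\big((\gamma_e^{-1}h_{v'}-h_v-\ell_eu_\eta)_e,\ (\pi_i\gamma_ih_{v_i})_i\big).
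\end{gather*}

\begin{definition}
A \emph{tropical coral} of type $\tau$ matching $\lambda$ is a real solution of $\Phi_\tau(h,\ell)=(0,\lambda)$ with all $\ell_e>0$ and all $y(h_v)>0$. The coral and its type are \emph{rigid} if $\Phi_\tau$ is injective, and \emph{regular} if $\Phi_\tau\otimes\QQ$ is bijective.
\end{definition}

A coral is thus a balanced map $h\colon\Gamma\to CB$ from a metric graph. Its positive legs go to infinity, its negative legs follow rays to the apex, and its point legs are contracted. For $n=1$ and $g=0$, restricting to $y\ge1$ after rescaling gives the corals of \cite{Ar}. We write $\Aut h$ for the group of automorphisms of the stable graph that preserve lengths and commute with $h$.

A \emph{refinement} $\tau'$ of $\tau$ replaces each vertex $v$ by a stable graph of genus $g_v$ whose legs are the half-edges at $v$. Its slopes are balanced, and $\gamma_e=0$ on the \emph{new} edges. Let $\Aut(\tau'/\tau)$ be the product of the automorphism groups of these graphs with slopes. Extension by zero on the new edges embeds $A^j_\tau$ in $A^j_{\tau'}$, compatibly with $\Phi$. So $\tau$ is rigid if $\tau'$ is.

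\begin{lemma}\label{l:easy}
\textup{(a)} If $(h,\ell)$ solves the edge equations and all $\ell_e>0$, then some vertex of minimal height carries a negative leg.

\textup{(b)} In a rigid type no edge has slope zero, the slopes at a vertex without point legs do not lie on a line, and all vertices are at least trivalent.
\end{lemma}
\begin{proof}
(a) Suppose not. Then all slopes at a lowest vertex have height $\ge0$, hence height $0$ by balancing. So its neighbours are lowest too. By connectedness every vertex is lowest, although some vertex has a negative leg.

(b) Changing the length of an edge of slope zero gives an element of $\ker\Phi_\tau$. So does sliding a vertex without point legs along a line containing its slopes. A vertex of valence at most two must therefore have a point leg, and then all its slopes vanish. It would be the whole graph, contrary to $k\ge3$.
\end{proof}

\subsection{Finiteness}
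Fix a Euclidean norm on $L_\RR$ and put $\psi(x,y)=|x|^2/2y$. Along an edge or end of slope $u$, put
\[
\xi=x/y\in B,\qquad \nu=x(u)-y(u)\,x/y\in L_\RR .
\]
The vector $\nu$ is independent of the chart. It is the velocity in the sense of tropical Morse trees \cite[\S5.3]{Ar}, up to sign. We have $\xi'=\nu/y$ and $\nu'=-y(u)\xi'$, and $(\psi\circ h)''=|\nu|\,|\xi'|$. The \emph{energy} of a coral is
\begin{equation}\label{energy}
\cE(h)=\int_\Gamma|\nu|\,|d\xi|=\sum_{\text{ends }\eta}\psi(u_\eta)-\sum_{e=(\eta,\eta')}(\psi\circ\gamma_e-\psi)(u_\eta).
\end{equation}
Here $\psi\circ\gamma-\psi$ is a linear function. The second expression comes from integrating $(\psi\circ h)''$; the terms at the vertices cancel by balancing. Hence the energy depends only on the type and is unchanged under refinement.

\begin{proposition}\label{p:finite}
Fix $g$, $\Delta$, a bound on the energy, and a bound on $x(\lambda_i)/y(\lambda_i)$ for the point legs. Then only finitely many types of corals occur, and the total length of $\xi$ is bounded.
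\end{proposition}
\begin{proof}
The number of edges is bounded by stability. The heights $y(u)$ of the slopes form a flow from the negative to the positive legs. This flow has no cycles, since $y\circ h$ increases along it. So the $|y(u)|$ are bounded.

Let $l$ be the length of $\xi$ along an edge or end. If $y(u)=0$, then $\nu$ is a constant lattice vector and contributes $|\nu|l$ to the energy; if $\nu=0$ then $l=0$. If $y(u)\neq0$, then $|\nu|$ is monotone and changes by at least $1$ per unit length, so the contribution is at least $l^2/2$. Hence the total length of $\xi$ is bounded, and so is the total variation of $\nu$ along the edges and ends.

Let $\xi^j\colon\Gamma\to\RR/\ZZ$ and $\nu^j$ be the $j$-th coordinates. For general $c\in\RR/\ZZ$, let $F(c)$ be the sum of $|\nu^j|$ over the points where $\xi^j=c$. The function $\nu^j$ has the sign of $(\xi^j)'$, sums to zero at each vertex, and tends to zero along the ends. So $F$ has no jumps. Its variation is at most that of $\nu^j$, and $\int F$ is at most a constant times the energy. Thus $F$ is bounded. Since $\nu^j=0$ wherever $\xi^j$ is constant, $\nu$ is bounded.

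Choose the charts so that all $x(h_v)/y(h_v)$ lie in a fixed bounded fundamental domain. Then the slopes $u=(\nu+y(u)x/y,\,y(u))$ are bounded, and so are the $\gamma_e$ and $\gamma_i$.
\end{proof}

\section{Multiplicities of Tropical Corals}\label{s:mult}

\subsection{The class of a vertex}
Let $C$ be a log curve and $\bar f\in\Gamma(C,N\otimes\overline\cM_C^\gp)$. Write $\cO(\bar f)$ for the $\TT$-torsor of lifts of $\bar f$ to $N\otimes\cM_C^\gp$. It has multidegree zero exactly when $\bar f$ is balanced.

For a vertex $v$ of a type, let $\Mbar_v$ be the moduli space of stable curves $C_v$ of genus $g_v$ marked by the half-edges at $v$. Let $D_v$ be the stack of such log curves with a balanced $\bar f_v$ of slopes $u_\eta$, taken modulo sections from the base. We use the following facts.
\begin{itemize}
\item The stack $D_v$ is Deligne--Mumford of finite type. It is log \'etale over $\Mbar_v$, and isomorphic to it over curves of compact type.
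\item The torsor $\cO(\bar f_v)$ defines a section over $D_v$ of $N\otimes\Jac(C_v)$, where $\Jac$ is the multidegree zero Jacobian. Its zero locus $R_v$ is proper.
\end{itemize}
See \cite{Ho,MW} for rank one. The general case is a fiber product of rank one cases \cite{HS,MR}.

The \emph{higher double ramification cycle} $\DR_v\in\CH_*(\Mbar_v)$ is the push-forward of $0^![D_v]\in\CH_*(R_v)$. It is tautological \cite{HS,MR} and can be computed by \cite{HMPPS}. On curves of compact type it is the product of the double ramification cycles of the $n+1$ coordinates. For $g_v=0$ it is the fundamental class.

\subsection{The class of a type}
Put $\Mbar_\tau=\prod\Mbar_v$, $D=\prod D_v$ and $R=\prod R_v$.

\begin{construction}\label{c:Y}
Let $Z_\tau\to D$ parametrize the following further data over a log scheme $S$.
\begin{itemize}
\item For each $v$, a representative $\bar f_v$ and a \emph{rigidification}, that is, a trivialization of $\cO(\bar f_v)$ at one chosen marking of $C_v$.
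\item For each edge $e=(\eta,\eta')$, a \emph{smoothing parameter} $q_e$. This is a rule assigning an element of $\cM_S^\gp$ to local coordinates $\zeta,\zeta'$ at the two markings, which rescales like $d\zeta\otimes d\zeta'$.
\end{itemize}
Then $Z_\tau$ is a torsor under $A^0_\tau\otimes\Glog$. A local lift of $\bar f_v$ at $\eta$ has a leading term $c_\eta\zeta^{u_\eta}$ with $c_\eta\in N\otimes\cM_S^\gp$. Put
\begin{equation}\label{Psi}
\Psi=\big((\gamma_e^{-1}(c_{\eta'})\,c_\eta^{-1}q_e^{-u_\eta})_e,\ (\pi_i\gamma_ic_i)_i\big)\in A^1_\tau\otimes\Glog .
\end{equation}
This does not depend on the coordinates, and it is equivariant for $\Phi_\tau$. Its ghost $\overline\Psi$ does not depend on the local lifts either. Define
\[
Y_\tau=\{\overline\Psi=0\}\subset Z_\tau .
\]

Fix $\rho\in A^1_\tau\otimes\CC^\times$. On $Y_\tau$, the equation $\Psi=\rho$ glues the torsors $\cO(\bar f_v)$ along each edge $e$, equivariantly for $\gamma_e$. It also trivializes the induced $K_i\otimes\Gm$-torsor at each leg. Let $J_\tau\to\Mbar_\tau$ parametrize rigidified $\TT$-torsors of multidegree zero on the $C_v$, with such gluings and trivializations. It is a smooth group scheme, an extension of $\prod_vN\otimes\Jac(C_v)$ by $A^1_\tau\otimes\Gm$. We obtain
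\[
\aj\colon Y_\tau\to J_\tau,\qquad W_\tau=\aj^{-1}(0).
\]
Over $R$, each rigidification extends to a unique global lift of $\bar f_v$. So $\Psi$ is a morphism on $Z_\tau|_R$, and $W_\tau=\Psi^{-1}(\rho)$.
\end{construction}

Adding a rigidification replaces $Y_\tau$ and $J_\tau$ by compatible $\TT$-torsors. This changes neither $W_\tau$ nor the Gysin class $0^![Y_\tau]$ on it. We use this freely.

\begin{lemma}\label{l:proper}
The quotient $Y'_\tau=Y_\tau/(\ker\Phi_\tau\otimes\Glog)$ is a log smooth Deligne--Mumford stack of dimension $\dim\Mbar_\tau+\rk\Phi_\tau$. The map $\aj$ descends to $Y'_\tau$, and its zero locus there is proper.
\end{lemma}
\begin{proof}
The map descends by equivariance of $\Psi$. After replacing $A^0_\tau$ by $A^0_\tau/\ker\Phi_\tau$, we may assume that $\Phi_\tau$ is injective. Trivialize $Z_\tau$ locally and put $\Phi_\tau$ in Smith normal form.

The equation $\overline\Psi=0$ then determines the ghost of the fiber coordinate. It also requires some sections of $\overline\cM^\gp_D$ to vanish and others to be divisible by given integers. This amounts to passing to subcones and sublattices. So $Y_\tau$ is an $A^0_\tau\otimes\Gm$-torsor over a Deligne--Mumford stack that is log \'etale over $D$.

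Over $R$, the equation $\Psi=\rho$ extracts roots of some sections of $\cM_R^\gp$ and sets others equal to $1$. Locally, both operations are saturated base changes of finite toric morphisms to $\mathbb A^2$. So $W_\tau$ is finite over $R$.
\end{proof}

\begin{definition}
For rigid $\tau$, the \emph{multiplicity} $\Mult(\tau)\in\CH_*(\Mbar_{g,k})$ is the push-forward of $0^![Y_\tau]$ along $W_\tau\to\Mbar_\tau\xrightarrow{\mathrm{gl}}\Mbar_{g,k}$. For a coral $h$ of type $\tau$ we also write $\Mult(h)$.
\end{definition}

As $\rho$ varies, the $W_\tau$ form a proper family over a torus. Hence $\Mult(\tau)$ does not depend on $\rho$. The next proposition computes it.

\begin{proposition}\label{p:rules}
\textup{(a)} If $\tau$ is regular, then $\Mult(\tau)=|\det\Phi_\tau|\cdot\mathrm{gl}_*\prod_v\DR_v$.

\textup{(b)} If $\tau$ is rigid and $\varepsilon\in A^1_\tau\otimes\QQ$ is arbitrary, then
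\[
\Mult(\tau)=\sum_{\tau'}\frac{\Mult(\tau')}{|\Aut(\tau'/\tau)|}.
\]
The sum is finite. It runs over the rigid refinements $\tau'$ for which $\Phi_{\tau'}(h,\ell)=\varepsilon$ has a solution with $\ell_e>0$ on all new edges.
\end{proposition}

If $\tau$ is not regular, take $\varepsilon$ outside the image of $\Phi_\tau\otimes\QQ$. Then every $\tau'$ has more edges than $\tau$. A stable graph has at most $3g-3+k$ edges, so repeated use of (b) expresses $\Mult(\tau)$ through regular types.

\begin{proof}
(a) Here $Y_\tau$ is an $A^0_\tau\otimes\Gm$-torsor over a root stack $D'\to D$, which is proper and birational. Let $R'$ be the preimage of $R$ in $D'$. Factor the zero section of $J_\tau$ through $A^1_\tau\otimes\Gm$. The Gysin map of the Jacobians takes $[Y_\tau]$ to the flat pull-back of $0^![D']$. The map
\[
Y_\tau|_{R'}\to R'\times(A^1_\tau\otimes\Gm)
\]
defined by $\Psi$ is finite \'etale of degree $|\det\Phi_\tau|$. Restricting to $\rho$ and pushing forward gives the formula.

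(b) \emph{Step 1: a deformation.} After scaling, $\varepsilon$ is integral. Give $\Aone$ its toric log structure, with coordinate $s$, and put
\[
Y^\varepsilon=\{\overline\Psi=\bar s\,\varepsilon\}\subset Z_\tau\times\Aone .
\]
The equation $\Psi=s^\varepsilon$ defines $\aj\colon Y^\varepsilon\to J_\tau$. By the proof of Lemma~\ref{l:proper}, $Y^\varepsilon$ is log smooth of finite type and $\aj^{-1}(0)$ is proper over $\Aone$. The fiber of $Y^\varepsilon$ at $s=1$ is $Y_\tau$. Gysin maps commute, so $\Mult(\tau)$ is the push-forward of $0^![\operatorname{div}s]$.

\emph{Step 2: the components.} The cones of $Y^\varepsilon$ consist of the solutions of $\Phi_{\tau'}(h,\ell)=s\varepsilon$ with $s\ge0$ and $\ell_e\ge0$ on new edges. The components of $\operatorname{div}s$ correspond to the rays $\omega$ on which $s>0$. These correspond to the $\tau'$ in the statement.

The component of $\omega$ has multiplicity $s(\omega)$, the value of $s$ on the primitive generator. Let $S_\omega$ be this reduced stratum, together with an identification with $\tau'$ of the type along $\omega$. It is finite of degree $|\Aut(\tau'/\tau)|$ over the component.

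A saturated base change $s=s_1^d$ is finite of degree $d$, so it pushes $\operatorname{div}s_1$ forward to $\operatorname{div}s$. For $d=s(\omega)$, the new ray has multiplicity $1$, and its stratum pushes forward to $s(\omega)[S_\omega]$. We may therefore assume $s(\omega)=1$. The solution $(h,\ell)$ is then integral.

\emph{Step 3: removing the ray.} Let $\cM^\circ\subset\cM_{S_\omega}$ consist of the sections whose ghosts vanish on $\omega$. This is the toroidal log structure of the stratum, and
\[
\cM^\gp_{S_\omega}=(\cM^\circ)^\gp\oplus\ZZ s .
\]
Cut the curves at the nodes given by the new edges of $\tau'$, recording $q_e=\zeta\zeta'$ at each. For all vertices and edges of $\tau'$, substitute
\begin{equation}\label{shift}
\bar f_v\longmapsto\bar f_v-h_v\bar s,\qquad q_e\longmapsto q_es^{-\ell_e}.
\end{equation}
The new data are defined over $\cM^\circ$. Since $\Phi_{\tau'}(h,\ell)=\varepsilon$, the equation $\Psi=s^\varepsilon$ and the gluing at the new nodes become the equation $\Psi=1$ for $\tau'$.

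This process can be reversed. Given such data over $S$, enlarge $\cM_S$ inside $\cM_S^\gp\oplus\ZZ s$ by adjoining $s$ and the elements $q_es^{\ell_e}$ for new $e$, and saturate. Send the elements of positive degree in $s$ to $0\in\cO_S$, and glue the curves. So, after adding rigidifications, $(S_\omega,\cM^\circ)$ is $Y_{\tau'}$, compatibly with $\aj$. The ray contributes $\Mult(\tau')/|\Aut(\tau'/\tau)|$.
\end{proof}

\section{Counts of Punctured Log Maps}\label{s:punct}

\subsection{The moduli space}
Fix $g$, $\Delta$ and an energy $\cE$. Fix an integral asymptotic constraint $\lambda\in K$ and a \emph{log constraint} $\rho\in K\otimes\CC^\times$. Let $t$ be the generator of the log structure of the standard log point.

\begin{definition}
For a log scheme $S$ over the standard log point, let $\sM(S)$ consist of the stable punctured maps $f$ to $X$ over $S$ of genus $g$, contact orders $u_i$ and energy $\cE$ such that
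\begin{equation}\label{constraint}
f^\flat(z^m)(p_i)=\rho_i(m)\,t^{\langle m,\lambda_i\rangle}\ \text{ in }\cM_S^\gp\qquad\text{for all }m\in K_i^\vee\subset M .
\end{equation}
For $u_i\ne0$, the contact order is taken in the smallest cone containing $u_i$ or $-u_i$, and it selects a lift of the marking $p_i$ to $\widetilde X$. For a point leg we require \eqref{constraint} for some lift, which is then unique.
\end{definition}

For $n=1$, these are the incidence conditions of \cite[\S9]{Ar} at the ends.

The energy of $f$ is that of its tropicalization, which we now describe. It is balanced, since a rational function on a component has degree zero. A vertex carrying a puncture has positive height, so all vertices do, by the proof of Lemma~\ref{l:easy}(a). A rational component with one special point is contracted. One with two special points and slopes $\pm u$ is contracted exactly when $u$ is tangent to the smallest cone containing its vertex. So stability is a tropical condition. It says that the tropicalization is a coral, subdivided at the points where an edge or end is not tangent to the smallest cone containing that point.

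Let $\fM$ be the corresponding stack for the target $\cX$. In it we impose balancing, tropical stability and the ghost of \eqref{constraint}. We use two results of \cite{ACGS}.
\begin{itemize}
\item[(F1)] The stack of punctured maps to $\cX$ is idealized log \'etale over the stack $\fM_{g,k}$ of prestable curves \cite[\S\S2.5, 3.5]{ACGS}. The ideal is the \emph{puncturing ideal}. It is generated by the $\langle m,h_{v_i}\rangle$, where $i$ is negative and $m$ is a monomial that is regular at $f(p_i)$ and satisfies $\langle m,u_i\rangle<0$.
\item[(F2)] Lifts from $\cX$ to $X$ are sections of the smooth map $C\times_\cX X\to C$. Their deformations give a perfect obstruction theory, also relative to evaluation at the markings, which commutes with base change \cite[\S4]{ACGS}.
\end{itemize}

The ghost of \eqref{constraint} cuts out subcones. So by (F1), $\fM$ is locally the zero locus of $t$ and the puncturing ideal in a stack that is log \'etale over $\fM_{g,k}\times\Aone_t$. Its cones consist of pairs $(h,t)$ with $h$ matching $t\lambda$. Where $t=1$ and the heights are positive, they subdivide the space of corals according to their position relative to $\Sigma$. There are finitely many cones by Proposition~\ref{p:finite}.

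By (F2), the map $\sM\to\fM$ has an obstruction theory dual to
\[
R\pi_*\ker\Big(f^*\Theta_X\to\bigoplus_iK_i\otimes\cO_{p_i}\Big),
\]
where $\Theta_X$ is the log tangent bundle and $\pi$ is the universal curve.

\subsection{The virtual class}
The stack $\fM$ has dimension at most $3g-3+k$, but it need not be pure.

\begin{definition}
The class $[\sM]^\vir$ is the virtual pull-back \cite{Ma} of the part of dimension $3g-3+k$ of the fundamental cycle of $\fM$. It has dimension $(n-2)(1-g)+k-\rk K$.
\end{definition}

Let $\st\colon\sM\to\Mbar_{g,k}$ be the stabilization map. The proof below shows that $[\sM]^\vir$ has proper support.

\begin{definition}
For $w\ne0$ in the relative interior of $\sigma\in\Sigma$, let $d(w)$ be the least positive value of $\langle m,w\rangle$ for $m\in\sigma^\vee\cap M$. For a coral $h$ put
\[
\theta(h)=\min\big(\{1\}\cup\{d(h_{v_i}):i\text{ negative}\}\big).
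\]
\end{definition}

If $w$ lies on the ray over an integral vertex of $\mathscr P$, then $d(w)$ is its height. When the negative legs lie on such rays, $\theta(h)=1$ says that all vertices lie in the truncated cone $y\ge1$ of \cite{Ar}.

\section{Proof of the Main Theorem}

\begin{theorem}\label{t:main}
For every Mumford degeneration $X$ and all $g,\Delta,\cE,\lambda,\rho$ as above,
\[
\st_*[\sM]^\vir=\sum_h\frac{\theta(h)}{|\Aut h|}\,\Mult(h).
\]
The sum runs over the finitely many rigid corals of genus $g$ and energy $\cE$ matching $\lambda$. The class is tautological and independent of $\rho$ and $\kappa$. For all sufficiently large multiples of $\lambda$ it takes a single value, which is independent of $\mathscr P$.
\end{theorem}

\begin{proof}
\emph{Step 1: decomposition.} By the local description of $\fM$, its components of dimension $3g-3+k$ correspond to the rays $\omega$ on which $t$ and the puncturing ideal are positive. Such a ray is spanned by $(h,1)$, where the coral $h$ is a vertex of the subdivided space of corals. Every rigid coral occurs. A non-rigid coral occurs if it is held in place by the cones of $\Sigma$.

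Toric varieties are normal. So the multiplicity of the component is the least order of vanishing of $t$ and the generators of the puncturing ideal, which is $t(\omega)\theta(h)$. Let $S_\omega$ be the reduced stratum, together with an identification with $h$ of the coral along $\omega$. The cycle to be pulled back is the push-forward of
\[
\sum_\omega\frac{\theta(h)}{|\Aut h|}\;t(\omega)\,[S_\omega].
\]
Virtual pull-back commutes with proper push-forward. It is therefore enough to show that $t(\omega)[S_\omega]$ contributes $\Mult(h)$ if $h$ is rigid, and $0$ otherwise. By the base change in Step~2 of Proposition~\ref{p:rules}(b), we may assume $t(\omega)=1$. Let $\tau$ be the type of $h$.

\emph{Step 2: the stratum.} Stabilize the curve over $S_\omega$ and cut it along the edges of $\tau$. Each piece $C_v$ lifts to the Artin fan of $\widetilde X$, since its edges have length zero along $\omega$. So it carries a balanced function $\bar f_v$. Add rigidifications and make the substitution \eqref{shift} with $t$ in place of $s$. This gives a morphism
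\[
\phi\colon\widehat S_\omega\longrightarrow Y_\tau,
\]
where $\widehat S_\omega$ is the $\TT^V$-torsor of rigidifications over $(S_\omega,\cM^\circ)$.

We claim that $\phi$ is a subdivision followed by a root construction. A tropical point of $Y_\tau$ is a solution $(h',\ell')$ of $\Phi_{\tau'}=0$ for a refinement $\tau'$, with nonnegative lengths on the new edges. For small $\delta>0$, the sum $(h,\ell)+\delta(h',\ell')$ is a coral matching $\lambda$, once edges of length zero are contracted. It lies in a cone $\sigma\supset\omega$. Thus the cones $\sigma/\omega$ subdivide the tropicalization of $Y_\tau$. Their lattices have finite index, being defined by the integrality of the subdivision points on the edges and ends.

Consider an $S$-point of $Y_\tau$ whose tropical data factor integrally through $\sigma/\omega$. We reverse \eqref{shift} as before, now adjoining to $\cM_S$ the whole dual monoid of $\sigma$ and subdividing the glued curve. The puncturing ideal has positive degree in $t$, so it maps to zero in $\cO_S$. We obtain a punctured map to $\cX$, and this construction is inverse to $\phi$. The claim follows.

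\emph{Step 3: the obstruction theory.} Over $S_\omega$ we have $f^*\varpi=0$, because all heights are positive along $\omega$. So $\kappa$ enters only through its constant terms. A lift to $X$ satisfying \eqref{constraint} is then a collection of lifts of the $\bar f_v$ with $\Psi=\rho'$. Here $\rho'\in A^1_\tau\otimes\CC^\times$ is a constant determined by $\rho$ and $\kappa$. The unstable components play no role, since the torsor of lifts is pulled back from the stabilized curve. Hence
\[
\sM\times_\fM S_\omega=(\aj\circ\phi)^{-1}(0).
\]

The obstruction theory in (F2) is that for sections of the glued torsor. It is pulled back from the universal case, in which the space of sections is the zero section of $[J_\tau/\TT^V]$. There the obstruction theory is the cotangent complex of this section. So the virtual pull-back of $[S_\omega]$ is $0^![\widehat S_\omega]$.

\emph{Step 4: push-forward.} If $\tau$ is rigid, then $\phi$ is proper and birational by Step~2. So $0^![\widehat S_\omega]$ pushes forward to $\Mult(\tau)$.

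If $\tau$ is not rigid, consider $\widehat S_\omega\to Y'_\tau$. It is proper, because it comes from a complete subdivision of a torsor under a logarithmic torus. It lowers dimension by $\rk\ker\Phi_\tau>0$, so it pushes $[\widehat S_\omega]$ to zero. By Lemma~\ref{l:proper}, $\aj$ factors through $Y'_\tau$ with proper zero locus. Hence the contribution vanishes. This proves the formula.

The class is tautological by Proposition~\ref{p:rules}. The right-hand side does not involve $\rho$ or $\kappa$, and it involves $\mathscr P$ only through $\theta$. Scaling $\lambda$ scales the corals, so $\theta=1$ for large multiples.
\end{proof}

\section{Refined Counts on the Tate Curve}\label{s:tate}

From now on $n=1$ and $\Lambda=b\ZZ$, with the standard norm. Let leg $0$ be positive with $K_0=0$. For every other end let $K_i=N/(N\cap\RR u_i)$, and let $w_i$ be the divisibility of $u_i$. Write $w$ for the product of these $w_i$. Let $r$ be the number of point legs. Then $[\sM]^\vir$ has dimension $g-r$, and we put
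\[
N_{g,\cE}(\lambda)=\int_{[\sM]^\vir}c_{g-r}(\mathbb E^\vee).
\]
The pull-back of $c_{g-r}(\mathbb E^\vee)$ to $\Mbar_\tau$ vanishes if the first Betti number $b_1(\tau)$ exceeds $r$. If $b_1(\tau)=r$, it is $\prod_vc_{g_v}(\mathbb E^\vee)$.

\subsection{Simple corals}
Call a vertex \emph{marked} if it carries a point leg. The \emph{cut graph} is obtained by deleting the marked vertices and the point legs, keeping the adjacent open edges and ends.

\begin{definition}
A vertex $v$ is a \emph{comb} if it has two half-edges $\eta,\eta'$ and at least one further half-edge, such that the further ones, the \emph{teeth}, have slopes parallel to each other but not to $u_\eta$. Put
\[
\Mult(v)=\prod_{\text{teeth }\beta}2\sin\Big(\frac\hbar2\,|\det(u_\eta,u_\beta)|\Big).
\]
A type is \emph{simple} if no edge has slope zero, the marked vertices are trivalent, the cut graph is a tree, and all unmarked vertices are combs. When counting simple corals we disregard the vertex genera.
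\end{definition}

The teeth are ambiguous only at trivalent vertices and at crossings of two straight lines. In both cases $\Mult(v)$ does not depend on the choice.

Call $\lambda$ \emph{general} if every rigid coral matching it, with $b_1\le r$ and energy at most $\cE$, deforms within its type to all nearby asymptotic constraints. By Lemma~\ref{l:easy}(b), these types remain stable when their vertex genera are erased. So by Proposition~\ref{p:finite}, the other constraints lie in a locally finite union of proper linear subspaces.

\begin{theorem}\label{t:tate}
For general $\lambda$,
\[
\sum_{g\ge r}N_{g,\cE}(\lambda)\,\hbar^{2g-2+k-r}=\frac1w\sum_h\theta(h)\prod_{v\ \mathrm{unmarked}}\Mult(v),
\]
where $h$ runs over the simple corals of energy $\cE$ matching $\lambda$.
\end{theorem}

\subsection{The count of simple corals}
The \emph{moment} of a half-edge $\eta$ at $v$ is $m_\eta=\det(h_v,u_\eta)$. It is independent of the chart. The moments at a vertex sum to zero, and the two moments of an edge are opposite. They determine $h_v$ if the slopes at $v$ span the plane.

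For a simple type, the constraints fix the moments on all ends of the cut tree except leg $0$, and hence fix all moments. So simple types are rigid. They have no automorphisms, since an automorphism fixes every end of the cut tree.

\begin{lemma}\label{l:regular}
A type with $b_1\le r$ is regular if and only if it is trivalent and simple. In that case $|\det\Phi_\tau|=w^{-1}\prod_{v\ \mathrm{unmarked}}d_v$, where $d_v$ is the absolute value of the determinant of two slopes at $v$.
\end{lemma}
\begin{proof}
We have $\rk K=k+r-1$ and $|E|=|V|-1+b_1$. So $\Phi_\tau$ is square exactly when
\[
\sum_v(\operatorname{val}v-3)=b_1-r .
\]
By Lemma~\ref{l:easy}(b), a regular type with $b_1\le r$ is therefore trivalent with $b_1=r$. Its edges have nonzero slopes, and $d_v\ne0$ at its unmarked vertices. Trivalent simple types have these properties too. We compute the determinant for any type that has them.

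The position of a marked vertex cancels against its point constraint. Eliminating $\ell_e$ replaces the equation of $e$ by the equation for its moments. The equation of a constrained end is its moment divided by $w_i$. At an unmarked vertex, the moments embed $N$ in $\{m\in\ZZ^3:\sum m_j=0\}$ with index $d_v$. So $|\det\Phi_\tau|$ is $w^{-1}\prod d_v$ times the determinant of the flow equations on the cut graph.

If some component of the cut graph misses leg $0$, its equations sum to zero. Otherwise the cut graph is connected, hence a tree. The flow equations are then solved over $\ZZ$ by working from the other ends towards leg $0$, so their determinant is $\pm1$.
\end{proof}

\begin{lemma}\label{l:simple}
For a simple type $\tau$, the sum of $\hbar^{2g-2+k-r}\int c_{g-r}(\mathbb E^\vee)\cap\Mult(\tau)$ over all assignments of vertex genera is $w^{-1}\prod_{v\ \mathrm{unmarked}}\Mult(v)$.
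\end{lemma}
\begin{proof}
Suppose first that $\tau$ is trivalent. The top Chern class of $\mathbb E$ annihilates cycles supported outside compact type. So we may replace $\DR_v$ by a product of two ordinary double ramification cycles. By Buryak--Rossi \cite[Theorem 2.1]{BR},
\[
\int_{\Mbar_{g,3}}c_g(\mathbb E)\DR_g(x_1,x_2,x_3)\DR_g(y_1,y_2,y_3)=\frac{(x_1y_2-x_2y_1)^{2g}}{2^{2g}(2g+1)!}.
\]
Thus marked vertices contribute only in genus zero. There are $k+r-2$ unmarked vertices, so $\sum(2g_v+1)$ over them is $2g-2+k-r$. By Proposition~\ref{p:rules}(a) and Lemma~\ref{l:regular}, each contributes
\[
d_v\sum_{g\ge0}\frac{(-1)^gd_v^{2g}\hbar^{2g+1}}{2^{2g}(2g+1)!}=2\sin(d_v\hbar/2).
\]

For any simple $\tau$, apply Proposition~\ref{p:rules}(b) with a general $\varepsilon$. Only refinements $\tau'$ that replace vertices by trees contribute. In a solution of $\Phi_{\tau'}=\varepsilon$, the moments of the half-edges of $\tau$ sum to zero at each vertex of $\tau$. They satisfy inhomogeneous flow equations on the cut tree, so they are determined by $\varepsilon$ alone. Any moments with sum zero at the unmarked vertices arise for some $\varepsilon$. Hence, for general $\varepsilon$, the teeth of each comb lie on distinct parallel lines that do not depend on $\tau'$.

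Consider the tree replacing a comb. A branch off the path from $\eta$ to $\eta'$ has only parallel slopes, so it contains no vertex by Lemma~\ref{l:easy}(b). The teeth are thus attached directly to the path, and at distinct vertices. For a tooth $\beta$, the function $\det(\cdot,u_\beta)$ has constant nonzero derivative $\pm\det(u_\eta,u_\beta)$ along the path. So exactly one order of the teeth gives positive lengths.

The resulting $\tau'$ is trivalent and simple. It is therefore regular, and the solution exists. Its vertex on the tooth $\beta$ has $d_v=|\det(u_\eta,u_\beta)|$. The trivalent case now gives the formula.
\end{proof}

\begin{lemma}\label{l:comb}
Let $h$ be a rigid coral that deforms to all nearby asymptotic constraints. If its marked vertices are trivalent and its cut graph is a tree, then it is simple.
\end{lemma}
\begin{proof}
The position $h_v$ of an unmarked vertex is a nonzero linear function of $\lambda$. So some variation of a single $\lambda_i$ has $\dot h_v\ne0$.

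The variations of the moments form a flow on the cut tree that vanishes on all but two ends. These are legs $i$ and $0$ if $i$ is positive, and the two edges at $v_i$ if $i$ is a point. So the flow is supported on a path.

The slopes at $v$ span the plane, so the path passes through $v$, along two half-edges $\eta,\eta'$. We have $\det(\dot h_v,u)\neq0$ for these two slopes, and $\det(\dot h_v,u)=0$ for all other slopes at $v$. Hence $v$ is a comb.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tate}]
By Theorem~\ref{t:main} and Lemma~\ref{l:simple}, it remains to show that a rigid coral $h$ with nonzero contribution is simple. By Proposition~\ref{p:rules}, its type has a regular refinement $\tau$ with $b_1(\tau)\le r$. By Lemma~\ref{l:regular}, $\tau$ is trivalent and simple.

Since $\lambda$ is general, $h$ deforms. So for all $\lambda'$ near $\lambda$, the unique solution of $\Phi_\tau=(0,\lambda')$ has length zero on the new edges. Moving a point constraint along the two edges at its marked vertex in $\tau$ changes their lengths. These edges are therefore not new. Hence the marked vertices of $h$ are trivalent, and its cut graph is a contraction of a tree. Lemma~\ref{l:comb} applies.
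\end{proof}

\begin{example}\label{e:ring}
Add a point constraint to a simple coral. Suppose that an edge or end of slope $(x,y)$, with $y\neq0$, crosses the horizontal circle through the new point. At the crossing, attach a horizontal loop of weight $l$ that winds $j$ times around $CB$. The new point leg can be placed on the loop in $j$ ways.

The resulting corals are simple but not regular, and they do not lift to the half-plane. The energy increases by $bjl$. If $Q$ records the energy, these corals together contribute the factor
\[
\sum_{j,l\ge1}4j\sin^2\Big(\frac{ly\hbar}2\Big)Q^{bjl}
=\frac Qb\frac{d}{dQ}\log\prod_{j\ge1}\frac{(1-e^{iy\hbar}Q^{bj})(1-e^{-iy\hbar}Q^{bj})}{(1-Q^{bj})^2}.
\]
\end{example}

\section{Dependence on the Constraint}

Now let $r=0$. Write $a=(a_i)_{i\in P}$ for the positive vectors of the degree, and $(-c_j)_{j\in S}$ for the negative ones. A constraint is given by the moments $\mu\in\QQ^P$ of the positive legs, which sum to zero. For $I\subset P$ put $\mu_I=\sum_{i\in I}\mu_i$.

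\begin{example}\label{e:counter}
Take $a_0=(1,1)$, $a_1=(-3,1)$, $a_2=(2,1)$, and one negative leg with $c=(0,3)$. We count genus zero corals in the half-plane with these slopes, as in \cite[\S4]{Ar}. For $b\ge7$, this is also the count on $CB$ in energy $7$.

There are three trivalent types. In type $i$, the leg $a_i$ meets the negative leg at a vertex $(0,y)$, and the bounded edge has length $\ell$. The moment equations give
\[
\begin{array}{c|ccc}
i&y&\ell&|\det\Phi_\tau|\\\hline
0&\mu_1+\mu_2&-(2\mu_1+3\mu_2)/5&5\\
1&\mu_1/3&-(2\mu_1+3\mu_2)/3&3\\
2&-\mu_2/2&(2\mu_1+3\mu_2)/8&8
\end{array}
\]
The last column is the modified multiplicity of \cite{Ar}.

A constraint is \emph{good} in the sense of \cite[\S4.5]{Ar} exactly when $\mu_1>0>\mu_2$. The stable range consists of the good constraints that are matched only by trivalent corals, and for which scaling up produces no new types. For large $s$ it contains both $(\mu_1,\mu_2)=s(2,-1)$ and $(\mu_1,\mu_2)=s(1,-2)$.

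The first is matched only by type $2$, so the count is $8$. The second is matched only by type $1$, so the count is $3$. In the second case type $0$ still gives a plane tropical curve, but it has a vertex at $(0,-s)$.
\end{example}

\subsection{Wall-crossing}
Define
\[
G(a;c;\mu)=w\sum_{g,\cE}N_{g,\cE}(s\lambda)\,\hbar^{2g-2+k}Q^\cE,
\]
where $s$ is large and divisible in each term. By Theorem~\ref{t:main}, this is a sum over the rigid corals whose graph is a tree, with $\theta=1$. If there is only one positive leg, we set $G=1$ when $c$ is a single vector in the $\Lambda$-orbit of that leg, and $G=0$ otherwise. For two positive legs $\alpha,\beta$ put
\[
H(\alpha,\beta;c)=G\big(\alpha,\beta;c;(1,-1)\big)-G\big(\alpha,\beta;c;(-1,1)\big).
\]

\begin{theorem}\label{t:wall}
\textup{(a)} The series $G(a;c;\mu)$ is constant on each chamber of the arrangement of hyperplanes $\mu_I=0$, for $\emptyset\ne I\subsetneq P$.

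\textup{(b)} Let $P=I\sqcup J$, and let $\mu^0$ lie on the hyperplane $\mu_I=0$ and on no other. Let $G^\pm$ be the value on the adjacent chamber where $\pm\mu_I>0$. Then
\[
G^+-G^-=\sum_{\substack{S=S_1\sqcup S_0\sqcup S_2\\ S_0\ne\emptyset}}\ \sum_{\alpha,\beta}
G(a_I;c_{S_1},\alpha;\mu^0|_I)\,H(\alpha,\beta;c_{S_0})\,G(a_J;c_{S_2},\beta;\mu^0|_J),
\]
where $\alpha,\beta$ run over the integral points of $CB$.
\end{theorem}

\begin{proof}
We bound the energy, so that finitely many tree types occur apart from their vertex genera. In a tree, the moment of a half-edge is $\mu_{I'}$, where $I'$ is the set of positive legs beyond it. Each vertex thus partitions $P$. In a rigid coral this partition is nontrivial, since otherwise all moments at $v$ vanish and $h_v=0$.

Consider the rigid tree corals matching $\mu^0+\delta\varepsilon$ for small $\delta>0$. They depend affinely on $\delta$. A vertex tends to the origin as $\delta\to0$ exactly when $\mu^0_{I'}=0$ for all parts $I'$ of its partition. We then say that it \emph{escapes}.

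Suppose that no vertex escapes. Then each vertex with a negative leg tends to a nonzero point of its ray. By Lemma~\ref{l:easy}(a), all limit heights are positive. Contracting the edges of limit length zero gives a rigid coral matching $\mu^0$. The corals with a given limit are exactly the tree refinements in Proposition~\ref{p:rules}(b) for the displacement $\varepsilon$. So the corals without escaping vertices contribute $G(a;c;\mu^0)$ in total, whatever $\varepsilon$ is.

(a) If $\mu^0$ lies on none of the hyperplanes, no vertex escapes. So $G(a;c;\mu^0+\delta\varepsilon)=G(a;c;\mu^0)$ for all $\varepsilon$ and small $\delta$. Each type is realized on a relatively open rational polyhedral cone of constraints, and there are finitely many types. Hence $G$ is constant on the chamber.

(b) Choose $\varepsilon$ with $\varepsilon_I>0$ such that $\mu^\pm=\mu^0\pm\delta\varepsilon$ is general for small $\delta$. All rigid tree corals matching $\mu^\pm$ are then simple, by Lemma~\ref{l:comb}.

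A vertex escapes exactly when its partition is $\{I,J\}$. So the escaping vertices are the interior vertices of the path joining the subtrees spanned by $I$ and by $J$. The other branches at these vertices contain no positive leg, and hence no vertex. They form a set $S_0$ of negative legs.

If $S_0\ne\emptyset$, cut the first and last edges of the path. The middle piece is a coral with negative legs $S_0$ and two positive legs $\alpha,\beta$ of moments $\pm\delta\varepsilon_I(1,-1)$. It shrinks to the origin linearly in $\delta$.

The piece containing $I$ has a set $S_1$ of the negative legs, and one more negative leg $-\alpha$, whose moment tends to zero. None of its vertices escapes, so as above it tends to a coral matching $\mu^0|_I$. By Proposition~\ref{p:rules}(b), with the constraint at $-\alpha$ displaced as well, such pieces contribute $G(a_I;c_{S_1},\alpha;\mu^0|_I)$. If $|I|=1$ this piece is absent, in agreement with our convention. The same holds for $J$.

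Conversely, any three such pieces glue to a rigid coral matching $\mu^\pm$ for small $\delta$. Indeed, the legs to be glued lie on the same line, and the outer vertex is the higher one. Multiplicities multiply by Lemma~\ref{l:simple}, and energies add by \eqref{energy}. Hence $G^\pm-G(a;c;\mu^0)$ is the sum in the statement, with $H$ replaced by $G(\alpha,\beta;c_{S_0};\pm(1,-1))$. Subtracting the two identities proves (b).
\end{proof}

\begin{remark}
For a single negative leg, Theorem~\ref{t:tate} gives
\[
H(\alpha,\beta;c)=\sum2\sin\Big(\frac\hbar2\det(\beta',\alpha')\Big)Q^{\psi(\alpha')+\psi(\beta')-\psi(c)},
\]
summed over the lifts $\alpha',\beta'\in N$ of $\alpha,\beta$ with $\alpha'+\beta'=c$. Replace the factor $2\sin(\cdots)$ by $e^{i\hbar\det(\beta',\alpha')/2}$. The sums are then the structure constants of the Moyal deformation of the ring of theta functions, in a basis rescaled by powers of $Q$. So, up to a factor $i$, wall-crossing with one puncture is given in all genera by the commutator in this deformation of the mirror ring.
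\end{remark}

\end{document}
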